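\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,mathrsfs}
\usepackage{hyperref}

\setenumerate{label=\rm(\roman*)}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\TT{\mathbb{T}}
\newcommand\Test{\mathscr{T}}
\newcommand\Rad{\mathscr{R}}
\newcommand\dv{\operatorname{div}}
\newcommand\RC{\textup{(RC)}}
\newcommand\MC{\textup{(MC$_\alpha$)}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{Controlled integrals and the coefficient problem\\
for multiple trigonometric series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We extend the monotonically controlled integrals of Bendov\'a and Mal\'y and of
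Ball and Preiss to several variables, testing the indefinite integral on radial
functions only. The resulting integral contains that of Lebesgue and, on the line,
all the monotonically controlled ones. Our main result is that it solves Denjoy's
coefficient problem in every dimension: a multiple trigonometric series that
converges spherically everywhere is the Fourier series of its sum. We also show how
to calculate the coefficients from the sum by transfinite repetition of one explicit
operation. The uniqueness theorem of Bourgain and the theorem of Ash and Wang on
convergent series with Lebesgue integrable sums are special cases.
\end{abstract}

\section{Introduction}

Let $\alpha>0$. A function $F$ on an open interval is an indefinite
$\alpha$-monotonically controlled integral, or \MC{} integral, of $f$ if for some
strictly increasing $\varphi$ and every $x$,
\begin{equation}\label{E.mc}
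\lim_{y\to x}\frac{F(y)-F(x)-f(x)(y-x)}{\varphi(x+\alpha(y-x))-\varphi(x)}=0.
\end{equation}
The case $\alpha=1$ is due to Bendov\'a and Mal\'y \cite{BM}. Ball and Preiss
\cite{BP} proved that \eqref{E.mc} defines the Denjoy-Perron integral for
$1\le\alpha\le2$, and a strictly increasing scale of new integrals for $\alpha>2$.

The theory of non-absolute integration grew from two problems. The first, to recover
a function from its derivative, is solved by all these integrals. The second is the
\emph{coefficient problem}: to calculate the coefficients of an everywhere convergent
trigonometric series from its sum. No \MC{} integral solves it
(Observation~\ref{O}). In one variable it was solved by Denjoy \cite{D} by a
transfinite process, and later by the integrals of Marcinkiewicz and Zygmund
\cite{MZ}, James \cite{J}, Burkill \cite{Bu}, and Preiss and Thomson \cite{PT}.

Here we solve it in any number $d$ of variables for series that converge
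\emph{spherically}, which means that
\begin{equation}\label{E.ser}
P_R(x):=\sum_{n\in\Z^d,\ |n|\le R}c_ne^{in\cdot x}\longrightarrow f(x)
\qquad(R\to\infty).
\end{equation}
That $f$ determines the $c_n$ was proved by Shapiro \cite{S} and Cooke \cite{Ck} for
$d=2$ and by Bourgain \cite{B} for $d\ge3$. Ash and Wang \cite{AW} proved that the
$c_n$ are the Fourier coefficients of $f$ when $f$ is Lebesgue integrable. But $f$
need not be Lebesgue integrable, and then these theorems do not say how to find the
$c_n$. One could, of course, use them to declare that $c_0$ is the mean value of $f$.
What is wanted is a local process of integration that makes no reference to series.
For rectangular convergence, a theorem of Tetunashvili \cite{T} reduces the matter to
one variable. For spherical convergence we know of no earlier solution when $d\ge2$.

To define our integral, let $\Test$ be the set of those $\psi\in C_c^\infty(B(0,1))$
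whose partial derivatives of orders $0$, $1$ and $2$ are bounded by one. Let $\Rad$
consist of the radial members of $\Test$, and write $\psi_{x,r}(y):=\psi((y-x)/r)$.
For a distribution $T$ defined on the open ball $B(x,r)\subset\R^d$ put
\[
[T](x,r):=\sup_{\psi\in\Test}|T(\psi_{x,r})|,\qquad
[T]_\circ(x,r):=\sup_{\psi\in\Rad}|T(\psi_{x,r})|.
\]
Measures and locally integrable functions, in particular constants, are regarded as
distributions. We say that $T$ has \emph{radial derivative} $a$ at $x$ if
$[T-a]_\circ(x,r)=o(r^d)$ as $r\to0$.

\begin{dfn}
A compactly supported distribution $S$ on $\R^d$ is \emph{tame} if
\begin{equation}\label{E.tame}
\bigl\|[S](\cdot,r)\bigr\|_2=o(r^{d-1})\qquad(r\to0).
\end{equation}
A distribution on an open set is \emph{locally tame} if near each point it coincides
with a tame distribution.
\end{dfn}

\begin{dfn}
The numbers $1,\frac12,\frac14,\dots$ are called \emph{dyadic}. A \emph{control} is a
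function of $x\in\R^d$ and dyadic $r$ of the form
\[
\theta(x,r)=\mu(B(x,\alpha r))+\int_{B(x,\alpha r)}h_r,
\]
where $\alpha\ge1$, $\mu$ is a finite positive Borel measure on $\R^d$, and
$h_r\in L^2(\R^d)$ are positive functions with $\|h_r\|_2\to0$ as $r\to0$.
\end{dfn}

\begin{dfn}
Let $\Omega\subset\R^d$ be open and $f:\Omega\to\R$. A distribution $T$ on $\Omega$ is
an \emph{indefinite \RC{} integral} (radially controlled integral) of $f$ if each
point of $\Omega$ has a neighbourhood $V$ on which $T$ is the sum of a tame
distribution and a finite signed measure, and for which there is a control $\theta$
such that for every $x\in V$,
\begin{equation}\label{E.rc}
[T-f(x)]_\circ(x,r)=o(\theta(x,r))\qquad(r\to0,\ r\text{ dyadic}).
\end{equation}
\end{dfn}

The measure $\mu$ takes the place of $\varphi$ in \eqref{E.mc}, and tameness takes the
place of continuity of $F$. The functions $h_r$ are there to make multiplication by
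smooth functions possible. Some condition like tameness is necessary: the normal
derivative of the surface measure of a hyperplane has radial derivative zero
everywhere.

\begin{thm}\label{Main}
For every $d\ge1$ the following statements hold.
\begin{enumerate}
\item\label{Main.1}
A function $f$ has at most one indefinite \RC{} integral $T$. It depends linearly on
$f$ and is positive if $f$ is. For every smooth $\eta$, the indefinite \RC{} integral
of $\eta f$ is $\eta T$.
\item\label{Main.2}
The \RC{} integral contains the Lebesgue integral and coincides with it on positive
functions. It integrates the divergence of every differentiable vector field, and
for $d=1$ it contains the \MC{} integral for every $\alpha>0$.
\item\label{Main.3}
If \eqref{E.ser} holds with finite $f(x)$ for every $x$, then the functions
$f(x)e^{-in\cdot x}$ are \RC{} integrable and
\[
c_n=\frac1{(2\pi)^d}\,\RC\!\int_{\TT^d}f(x)e^{-in\cdot x}\,dx
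\qquad(n\in\Z^d).
\]
\item\label{Main.4}
In the situation of \ref{Main.3}, the indefinite integral $T$ of $f$, and hence every
$c_n$, can be calculated from $f$ by a countable transfinite repetition of the
operation
\begin{equation}\label{E.op}
T(\eta)=\int_Kf\eta\,dx+\lim_{\rho\to0}\limsup_{r\to0}T(\eta\,\zeta^K_{\rho,r}).
\end{equation}
Here $K$ is a portion of the closed set where $T$ is not yet known, the integral is a
Lebesgue integral, and $\zeta^K_{\rho,r}$ are explicit cut-off functions that vanish
near $K$ and do not depend on $f$.
\end{enumerate}
\end{thm}

We prove \ref{Main.1} in Section~\ref{basic}. The remaining statements are proved in
Section~\ref{rel}: \ref{Main.2} in Theorems~\ref{T.leb} and~\ref{T.mc}, \ref{Main.3}
in Theorem~\ref{T.ser}, and \ref{Main.4} in Theorem~\ref{T.tot}. The operation
\eqref{E.op} also recovers a function from its derivative, so the same process solves
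both classical problems.

Several ingredients come from earlier work. Indefinite integrals that are
distributions, tested on bumps and estimated on dilated balls, are due to Mal\'y
\cite{M} and to Kuncov\'a and Mal\'y \cite{KM}. They test on all bumps, which allows
them to prove uniqueness by covering arguments that are not available for radial
ones. The radial derivative is the symmetric form of the point value of
{\L}ojasiewicz \cite{L}. Tameness is a local form of the coefficient condition used
in \cite{B,AW}. For convergent series this condition follows from a theorem of Connes
\cite{C}, which is the only deep result that our proofs use. The reduction to a
portion of a closed set by the Baire Category Theorem is classical, and the idea of
then applying potential theory to its complement belongs to Bourgain's proof. Our
main new step, Proposition~\ref{P.key}, turns this idea into a formula of the type of
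Harnack's extension of an integral. It gives both the monotonicity theorem and
\eqref{E.op}.

Functions are finite everywhere and, like distributions, are real unless they come
from a trigonometric series. Complex ones are integrated by their real and imaginary
parts. As in \cite{BP}, \emph{positive} means ${}\ge0$ and \emph{integrable} means
having an indefinite integral. We write $\chi_E$ for the indicator of $E$, $|E|$ for
its Lebesgue measure, and $E_r$ for the set of points whose distance from $E$ is less
than~$r$. We fix a positive radial $k\in C_c^\infty(B(0,1))$ with $\int k=1$ and put
$k_r(x):=r^{-d}k(x/r)$.

\section{Basic properties of the \RC{} integral}\label{basic}

A sum of two controls is majorized by a control, and a sum of tame distributions is
tame. Hence, if $T_1$ and $T_2$ are indefinite \RC{} integrals of $f_1$ and $f_2$, then
$a_1T_1+a_2T_2$ is an indefinite \RC{} integral of $a_1f_1+a_2f_2$. The definition is
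also local and invariant under translations.

\subsection{Multiplication and null sets}

Rescaling the test functions shows that
\begin{equation}\label{E.sc}
[T](x,r)\le A^2[T](y,Ar)\quad\text{whenever }B(x,r)\subset B(y,Ar).
\end{equation}
Averaging over $y\in B(x,r)$ with $A=2$ we get
\begin{equation}\label{E.av}
[T](x,r)\le Cr^{-d}\int_{B(x,r)}[T](y,2r)\,dy.
\end{equation}
So if $S$ is tame, $[S](\cdot,r)$ is bounded for small $r$. By a partition of unity,
$S$ has order at most two. Consequently, $[S](\cdot,r)$ is bounded and has bounded
support for every $r>0$.

\begin{lem}\label{L.prod}
Let $S$ be tame and $\eta\in C_c^\infty(\R^d)$. Then $\eta S$ is tame, and there are
positive $h_r\in L^2(\R^d)$ such that $\|h_r\|_2\to0$ and
\[
[\eta S-\eta(x)S](x,r)\le\int_{B(x,r)}h_r\qquad(x\in\R^d,\ 0<r\le1).
\]
\end{lem}

\begin{proof}
There is $C=C(\eta)$ such that for $\psi\in\Test$ and $r\le1$,
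\[
\eta\psi_{x,r}=C\psi'_{x,r}\quad\text{and}\quad
(\eta-\eta(x))\psi_{x,r}=Cr\psi''_{x,r}
\]
for some $\psi',\psi''\in\Test$. The first equality gives $[\eta S]\le C[S]$. By the
second and \eqref{E.av}, we may take for $h_r$ a constant multiple of
$r^{1-d}[S](\cdot,2r)$.
\end{proof}

\begin{prp}\label{P.bas}
Let $T$ be an indefinite \RC{} integral of $f$ on $\Omega$.
\begin{enumerate}
\item\label{P.bas.1}
If $\eta\in C^\infty(\Omega)$, then $\eta T$ is an indefinite \RC{} integral of
$\eta f$.
\item\label{P.bas.2}
For each point of $\Omega$ there are $r_j\to0$ such that $T*k_{r_j}\to f$ almost
everywhere near this point. In particular, $f$ is measurable.
\end{enumerate}
\end{prp}

\begin{proof}
We work near a given point, where $T=S+\nu$ with $S$ tame and $\nu$ a finite signed
measure, and where \eqref{E.rc} holds. We may assume that $\eta\in C_c^\infty(\R^d)$.
Then $\eta T=\eta S+\eta\nu$ and $\eta S$ is tame. With the functions $h'_r$ given by
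Lemma~\ref{L.prod},
\[
[\eta T-\eta(x)f(x)]_\circ(x,r)\le|\eta(x)|\,[T-f(x)]_\circ(x,r)
+Cr|\nu|(B(x,r))+\int_{B(x,r)}h'_r.
\]
To get a control for $\eta T$, add $|\nu|$ to $\mu$ and, when $h_r'\ne0$, add
$h'_r/\|h'_r\|_2^{1/2}$ to $h_r$.

For \ref{P.bas.2} notice that $T*k_r(x)-f(x)=o(r^{-d}\theta(x,r))$. For almost every
$x$ the quotient $r^{-d}\mu(B(x,\alpha r))$ stays bounded as $r\to0$. The functions
$x\mapsto r^{-d}\int_{B(x,\alpha r)}h_r$ tend to zero in $L^2$, and so they tend to
zero almost everywhere along a subsequence.
\end{proof}

The control in the next proof is built as in \cite[Proposition~11]{BP}.

\begin{prp}\label{P.null}
In each of the following cases $T$ is an indefinite \RC{} integral of $f$ on $\Omega$.
\begin{enumerate}
\item\label{P.null.1}
$f\in L^1_{\mathrm{loc}}(\Omega)$ and $T=f$.
\item\label{P.null.2}
$T$ is locally tame, $[T]_\circ(x,r)=O(r^d)$ as $r\to0$ for every $x\in\Omega$, and $T$
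has radial derivative $f(x)$ at almost every $x$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $V$ be a ball with $\overline V\subset\Omega$. Put $u:=1+|f|$ in the first case and
$u:=1$ in the second. In both cases $T$ has radial derivative $f(x)$ at every $x\in V$
outside a null set $N\subset V$, and for $x\in N$,
\[
[T-f(x)]_\circ(x,r)=O\Bigl(\int_{B(x,r)}u\Bigr).
\]
Choose open sets $V_j$ such that $N\subset V_j\subset V$ and $\int_{V_j}u<4^{-j}$, and
let $\mu$ have density $\chi_V+\sum_j2^ju\chi_{V_j}$. Then $r^d=O(\mu(B(x,r)))$ for
$x\in V$, and $\int_{B(x,r)}u=o(\mu(B(x,r)))$ for $x\in N$. Hence \eqref{E.rc} holds
with $\theta(x,r)=\mu(B(x,r))$.
\end{proof}

\subsection{Cut-off functions}\label{cut}

The kernel of $(1-\Delta)^{-1}$ is the Bessel kernel
\[
G(x)=g(|x|)=\int_0^\infty e^{-t}(4\pi t)^{-d/2}e^{-|x|^2/4t}\,dt.
\]
It is positive and has integral one. The following standard estimates can be read
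from this formula, or from $g(t)=e^{-t}/2$ when $d=1$:
\begin{align}
|g^{(j)}(t)|&\le C_j\,t^{2-d-j}e^{-t/2}&&(j\ge1,\ t>0),\label{E.g1}\\
g(t)&\ge c\int_t^2u^{1-d}\,du&&(0<t\le1).\label{E.g2}
\end{align}
The kernel of $(1-\rho^2\Delta)^{-1}$ is $G_\rho(x):=\rho^{-d}G(x/\rho)$.

Let $K\subset\R^d$ be compact and non-empty, and let $\rho$ and $r$ be dyadic with
$2r\le\rho$. Put
\[
p:=(\rho/r)^2\chi_{K_r},\qquad L:=1-\rho^2\Delta+p,\qquad v:=L^{-1}p.
\]
Here $L$ is a symmetric isomorphism of $H^1(\R^d)$ onto $H^{-1}(\R^d)$, and its inverse
preserves positivity. So $v\ge0$, and testing the equation $Lv=p$ with $(v-1)^+$ shows
that $v\le1$.

\begin{dfn}
The \emph{cut-off functions} of $K$ are
\[
\zeta=\zeta^K_{\rho,r}:=k_r*\bigl((1-v)\chi_{\R^d\setminus K_r}\bigr).
\]
\end{dfn}

They are smooth, take values in $[0,1]$ and vanish on a neighbourhood of $K$. We call
a quantity $q$ depending on $\rho$ and $r$ \emph{negligible} if
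$\lim_{\rho\to0}\limsup_{r\to0}|q|=0$. In this subsection $s$ is dyadic unless stated
otherwise, and
\[
\sigma:=p(1-v),\qquad m_s:=(s/\rho)^2e^{-s/(16\rho)}.
\]
The sum $\sum_sm_s\max(1,\rho/s)$ is bounded independently of $\rho$, and its part over
$s\ge\delta$ tends to zero with $\rho$ for each $\delta>0$. Hence
\begin{equation}\label{E.sum}
\lim_{\rho\to0}\sum_sm_s\max(1,\rho/s)\,\varepsilon_s=0
\quad\text{whenever }\lim_{s\to0}\varepsilon_s=0.
\end{equation}

\begin{lem}\label{L.sig}
Let $\beta\ge1$ and $\sigma_s(y):=s^{-d}\int_{B(y,\beta s)}\sigma$. Then
\begin{enumerate}
\item\label{L.sig.1}
$\|\sigma\|_1\le C_K$ and $\|\sigma\|_2\le C_K\,\rho/r$;
\item\label{L.sig.2}
$\sum_sm_s\sigma_s\le C(d,\beta)$ everywhere, and
$\|\sigma_s\|_2\le C_{K,\beta}\max(1,\rho/s)$;
\item\label{L.sig.3}
$\int_{\R^d\setminus K}v$ is negligible;
\item\label{L.sig.4}
$\int L^{-1}(pu)=\int\sigma u$ for every $u\in L^2(K_r)$.
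\end{enumerate}
\end{lem}

\begin{proof}
The function $\sigma$ is positive, bounded and vanishes outside $K_r$. Since
$(1-\rho^2\Delta)v=\sigma$, we have $G_\rho*\sigma=v\le1$, and by continuity this holds
everywhere. By \eqref{E.g2}, the integral of $\sigma$ over any ball of radius $\rho$ is
at most $C\rho^d$. Covering $K_r$ by at most $C_K\rho^{-d}$ such balls, we get the first
bound in \ref{L.sig.1}. The second follows from $\sigma^2\le(\rho/r)^2\sigma$.

A similar covering gives $\sigma_s\le C$ for $s>\rho/\beta$. By \eqref{E.g2},
\[
\sum_{s\le\rho/\beta}(s/\rho)^2s^{-d}\chi_{B(0,\beta s)}\le CG_\rho,
\quad\text{and so}\quad
\sum_{s\le\rho/\beta}(s/\rho)^2\sigma_s\le C.
\]
This proves the first bound in \ref{L.sig.2} and shows that
$\sigma_s\le C\max(1,\rho/s)^2$. The second bound follows, because
$\|\sigma_s\|_1\le C\|\sigma\|_1$.

For \ref{L.sig.3}, fix $\delta>0$. When $r<\delta/2$,
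\[
\int_{\R^d\setminus K}v\le|K_\delta\setminus K|
+\|\sigma\|_1\int_{|y|>\delta/2}G_\rho(y)\,dy.
\]
The last term tends to zero with $\rho$, and $|K_\delta\setminus K|\to0$ as
$\delta\to0$.

Finally, $u_1:=L^{-1}(pu)$ satisfies $u_1=G_\rho*(pu-pu_1)$. So $u_1$ is integrable and
$\int u_1=\int pu-\int pu_1$. By the symmetry of $L$ we have $\int pu_1=\int vpu$, which
gives \ref{L.sig.4}.
\end{proof}

A function that vanishes on $K$ and has gradient bounded by $A$ is at most $Ar$ on
$K_r$. The next lemma gains a power of $r$ in the mean. The reason is that $K$ has to
be thin wherever the gradient is really large.

\begin{lem}\label{L.thin}
Let $Q$ be a cube of side $s\ge r$ and let $3Q$ be the concentric cube of side $3s$.
Suppose that $u$ is smooth, $|u|\le a$ on $K\cap3Q$, and
$s|\nabla u|+s^2|\nabla^2u|\le A$ on $3Q$, where $a\ge0$. Then
\[
\int_{Q\cap K_r}\bigl((|u|-2a)^+\bigr)^2\le CA^2(r/s)^{5/2}s^d.
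\]
\end{lem}

\begin{proof}
By scaling we may assume that $s=1$. Let $E:=\{x\in Q\cap K_r:|u(x)|>2a\}$. Each
$x\in E$ is within distance $r$ of a point of $K\cap3Q$, and Taylor's formula gives
$|u(x)|\le a+r|\nabla u(x)|+Ar^2/2$. Since $a<|u(x)|/2$,
\[
|u(x)|\le2r|\nabla u(x)|+Ar^2\qquad(x\in E).
\]
On the part of $E$ where $|\nabla u|\le2A\sqrt r$ we therefore have $|u|\le5Ar^{3/2}$.
This part contributes at most $25A^2r^3$ to the integral.

On the remaining part $E'$ we have $|u|\le3r|\nabla u|\le3Ar$, so it suffices to show
that $|E'|\le C\sqrt r$. Divide $Q$ into equal cubes of diameter between $c\sqrt r$ and
$\sqrt r$. Suppose that one of them, $Q'$, contains a point $x_0\in E'$, and write
$\nabla u(x_0)=De$ with $|e|=1$ and $D>2A\sqrt r$. On $Q'$ we have
$|\nabla u-De|\le A\sqrt r<D/2$. So $\partial_eu\ge D/2$ on $Q'$, while $|u|\le6rD$ on
$E'\cap Q'$. Every line parallel to $e$ therefore meets $E'\cap Q'$ in a set of length
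at most $24r$. Hence $|E'\cap Q'|\le C\sqrt r\,|Q'|$, and we sum over $Q'$.
\end{proof}

We can now show that the part of a tame distribution removed by the cut-off is
governed by its radial averages at the points of $K$.

\begin{prp}\label{P.key}
Let $S$ be tame and let $\theta$ be a control, given by $\alpha$, $\mu$ and $h_s$, such
that $[S]_\circ(z,s)\le\theta(z,s)$ for all $z\in K$ and all dyadic $s$.
\begin{enumerate}
\item\label{P.key.1}
There is $C=C(d,\alpha)$ such that $|S(1-\zeta)|$ is at most $C\mu(\R^d)$ plus a
negligible quantity.
\item\label{P.key.2}
Suppose in addition that $\mu$ has a bounded density and that $f$ is a bounded Borel
function on $K$ with $\int_K[S-f(z)]_\circ(z,s)\,dz=o(s^d)$ as $s\to0$. Then
$S(1-\zeta)-\int_Kf$ is negligible.
\end{enumerate}
\end{prp}

\begin{proof}
Put $w:=G_\rho*k_r*S$. We have $1-\zeta=k_r*(v+(1-v)\chi_{K_r})$, $v=G_\rho*\sigma$ and
$(1-v)\chi_{K_r}=(r/\rho)^2\sigma$. Hence
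\[
S(1-\zeta)=\int\sigma w+(r/\rho)^2\int\sigma\,(S*k_r).
\]
By tameness,
\begin{equation}\label{E.Sr}
\|S*k_r\|_2=o(1/r).
\end{equation}
So Lemma~\ref{L.sig}\ref{L.sig.1} shows that the last term is negligible, and it remains
to study $\int\sigma w$.

\emph{Splitting $w$ by scales.}
Choose $\tau\in C_c^\infty((\frac18,\frac12))$ such that $\sum_{s\in2^\Z}\tau(t/s)=1$ for
$t>0$. For $s\in2^\Z$ let
\[
\gamma_s(x):=-\int_{|x|}^\infty\tau(t/s)\,\rho^{-d-1}g'(t/\rho)\,dt.
\]
These functions are radial, constant near the origin and supported in $B(0,s/2)$, and
their sum is $G_\rho$. By \eqref{E.g1}, $|\nabla^j\gamma_s|\le C_jm_ss^{-d-j}$ for
$j\ge0$. Put
\[
\kappa_{2r}:=\sum_{s\le2r}\gamma_s*k_r,\qquad
\kappa_s:=\gamma_s*k_r\quad(2r<s\le1),\qquad
\kappa_\infty:=\sum_{s>1}\gamma_s*k_r.
\]
From now on, sums over $s$ run over dyadic $s\in[2r,1]$. For such $s$ the function
$\kappa_s$ is radial and supported in $B(0,s)$, and
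$|\nabla^j\kappa_s|\le C_jm_ss^{-d-j}$. For $s=2r$ this follows by differentiating $k_r$,
since the $L^1$ norm of the sum of the $\gamma_s$ involved is at most $Cm_{2r}$. The $C^2$
and $L^1$ norms of $\kappa_\infty$ tend to zero with $\rho$, uniformly in $r$.

Let $w_s:=S*\kappa_s$ and $w_\infty:=S*\kappa_\infty$. Then $w=\sum_sw_s+w_\infty$, the norm
$\|w_\infty\|_\infty$ is negligible, and
\begin{align*}
|w_s(z)|&\le Cm_ss^{-d}\theta(z,s)&&(z\in K),\\
s|\nabla w_s(y)|+s^2|\nabla^2w_s(y)|&\le Cm_ss^{-d}[S](y,s)&&(y\in\R^d).
\end{align*}

\emph{Estimating $w$ on $K_r$.}
Put $\beta:=\alpha+2\sqrt d$, and let $\theta'$ be the control $\theta$ with $\alpha$
replaced by $\beta$. If $Q$ is a cube of side $s$, $x\in Q$ and $y\in3Q$, then
$\theta(y,s)\le\theta'(x,s)$ and, by \eqref{E.sc},
$[S](y,s)\le\beta^2[S](x,\beta s)$. We apply Lemma~\ref{L.thin} to $w_s$ on each cube of a
grid of side $s$, with the least admissible $a$ and $A$, and add the results. This gives
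\[
|w_s(x)|\le Cm_ss^{-d}\theta'(x,s)+e_s(x)\qquad(x\in K_r),
\]
where $e_s\ge0$ and
\[
\|e_s\|_2\le C(r/s)^{5/4}m_ss^{-d}\bigl\|[S](\cdot,\beta s)\bigr\|_2
\le C\rho^{-2}r\,(r/s)^{1/4}\varepsilon_s.
\]
Here $\varepsilon_s:=s^{1-d}\|[S](\cdot,\beta s)\|_2$ is bounded and tends to zero with
$s$. Hence $\sum_s\|e_s\|_2=o(r)$ as $r\to0$, for each fixed $\rho$.

We have shown that $|w|\le W_1+W_2+W_3$ on $K_r$, where
\begin{gather*}
W_1(x):=C\sum_sm_ss^{-d}\mu(B(x,\beta s)),\qquad
W_2(x):=C\sum_sm_ss^{-d}\int_{B(x,\beta s)}h_s,\\
W_3(x):=\sum_se_s(x)+\|w_\infty\|_\infty.
\end{gather*}
By Fubini's theorem and Lemma~\ref{L.sig}\ref{L.sig.2},
\[
\int\sigma W_1=C\int\sum_sm_s\sigma_s\,d\mu\le C(d,\alpha)\,\mu(\R^d).
\]
In the same way, $\int\sigma W_2\le C\sum_sm_s\|\sigma_s\|_2\|h_s\|_2$, which is negligible by
\eqref{E.sum}. Finally, $\int\sigma W_3$ is negligible by Lemma~\ref{L.sig}\ref{L.sig.1}.
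This proves \ref{P.key.1}.

\emph{Identifying the limit.}
Under the assumptions of \ref{P.key.2}, $W_1$ is bounded by a constant $M$ independent of
$\rho$ and $r$. Put $u:=L^{-1}(pw)$. By Lemma~\ref{L.sig}\ref{L.sig.4},
$\int\sigma w=\int u$. Since $L^{-1}$ preserves positivity,
$|u|\le Mv+L^{-1}(p(W_2+W_3))$. Therefore
\[
\int_{\R^d\setminus K}|u|\le M\int_{\R^d\setminus K}v+\int\sigma(W_2+W_3),
\]
and the right side is negligible.

To estimate $u$ on $K$, observe that $L(w-u)=S*k_r$. Testing this equation with $w-u$ we
get $\int p(w-u)^2\le\frac14\|S*k_r\|_2^2$. By \eqref{E.Sr}, $\int_K|w-u|\to0$ as $r\to0$.
Lastly, since $\sum_s\int\kappa_s+\int\kappa_\infty=1$,
\[
\int_K|w-f|\le C\sum_sm_ss^{-d}\int_K[S-f(z)]_\circ(z,s)\,d z
+|K|\bigl(\|w_\infty\|_\infty+\|f\|_\infty\|\kappa_\infty\|_1\bigr),
\]
which is negligible by \eqref{E.sum}. So $\int u-\int_Kf$ is negligible, as required.
\end{proof}

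\subsection{Monotonicity and uniqueness}

The following result is the counterpart of \cite[Theorem~6]{BP}.

\begin{thm}\label{T.mon}
If $T$ is an indefinite \RC{} integral of $f\ge0$ on $\Omega$, then $T\ge0$.
\end{thm}

\begin{proof}
The statement is local. So we may assume that $\Omega$ is bounded, that $T$ is the
restriction of $S+\nu$ with $S$ tame and $\nu$ a finite signed measure, and that
\eqref{E.rc} holds on $\Omega$ with a single control $\theta$. We may also assume that
$\mu$ majorizes both $|\nu|$ and the Lebesgue measure on $\Omega_1$.

We first show that $T\ge0$ on any open $V\subset\Omega$ on which $T$ is a signed Radon
measure $T^+-T^-$. It suffices to prove that $T^-(E)=0$ for each compact $E\subset V$ with
$T^+(E)=0$. Fix a positive $\psi\in\Rad$ such that $\psi\ge c>0$ on $B(0,\frac12)$, and let
$\varepsilon>0$. By \eqref{E.rc} and $f\ge0$, the set $E$ is the increasing union of the
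Borel sets
\[
E^n:=\{x\in E:(S+\nu)(\psi_{x,r})\ge-\varepsilon\theta(x,r)
\text{ for all dyadic }r\le1/n\}.
\]
Let $H\subset E^n$ be compact. For small dyadic $r$ choose a maximal $r/2$-separated set of
points $x_i\in H$. The function $\sum_i\psi_{x_i,r}$ is at least $c$ on $H$, is bounded by
$C$ and vanishes outside $H_r$. The balls $B(x_i,\alpha r)$ have overlap at most $C$, where
$C=C(d,\alpha)$. Hence
\[
cT^-(H)\le CT^+(H_r)+\varepsilon\sum_i\theta(x_i,r)
\le CT^+(H_r)+C\varepsilon\Bigl(\mu(\R^d)+\int_{H_{\alpha r}}h_r\Bigr).
\]
Letting $r\to0$ we get $cT^-(H)\le C\varepsilon\mu(\R^d)$. Taking the supremum over $H$ and
$n$, and then letting $\varepsilon\to0$, we see that $T^-(E)=0$.

Now let $U$ be the largest open subset of $\Omega$ on which $T\ge0$, and suppose that
$Z:=\Omega\setminus U$ is not empty. By \eqref{E.rc} and our choice of $\mu$, for each
$z\in Z$ there is $n$ such that
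\begin{equation}\label{E.baire}
[S]_\circ(z,r)\le n\theta(z,r)\quad\text{for all dyadic }r.
\end{equation}
By the Baire Category Theorem, a single $n$ works on a dense subset of some portion of $Z$.
Since $S(\psi_{z,r})$ is continuous in $z$, after replacing $\alpha$ by $\alpha+1$ we have
\eqref{E.baire} on the whole portion. Choose an open ball $B$ meeting $Z$ such that
$\overline B\subset\Omega$ and \eqref{E.baire} holds on $K:=Z\cap\overline B$.

Let $\eta\in C_c^\infty(B)$ and $0\le\eta\le1$. By Lemma~\ref{L.prod}, $\eta S$ satisfies the
assumption of Proposition~\ref{P.key} with a control whose measure is $n\mu$ and whose
dilation is $\alpha$. Only its functions $h_r$ depend on $\eta$. So there is a constant $M$
independent of $\eta$ such that, for suitable $\rho$ and $r$,
\[
S(\eta)\ge S(\eta\zeta^K_{\rho,r})-M.
\]
The function $\eta\zeta^K_{\rho,r}$ is positive and supported in $U$, so the value of $T$ on
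it is positive. It follows that
\[
T(\eta)\ge-M-2|\nu|(\R^d)\qquad(\eta\in C_c^\infty(B),\ 0\le\eta\le1).
\]
Given a compact subset of $B$, fix such a function $\eta_0$ that equals one on it. If $\xi$
is a test function supported in this subset and $|\xi|\le1$, we may use the inequality with
$\eta=(\eta_0\pm\xi)/2$. This bounds $|T(\xi)|$ independently of $\xi$. Hence $T$ is a signed
Radon measure on $B$. By the first part of the proof $T\ge0$ on $B$, which contradicts
$B\cap Z\ne\emptyset$.
\end{proof}

\begin{cor}\label{C.uni}
A function has at most one indefinite \RC{} integral.
\end{cor}

\begin{proof}
If $T_1$ and $T_2$ are two of them, Theorem~\ref{T.mon} applies to $\pm(T_1-T_2)$ and the
zero function.
\end{proof}

Together with linearity and Proposition~\ref{P.bas}\ref{P.bas.1}, these two results prove
Theorem~\ref{Main}\ref{Main.1}. They also allow us to define the integral over
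$\TT^d=\R^d/2\pi\Z^d$. If $f$ is periodic and has an indefinite \RC{} integral $T$ on $\R^d$,
then $T$ is periodic by Corollary~\ref{C.uni}. So it is a distribution on $\TT^d$, and we
define $\RC\int_{\TT^d}f$ as its value on the constant function~$1$.

\section{Relations to other integrals and to trigonometric series}\label{rel}

\subsection{Relation to the Lebesgue and \MC{} integrals}

\begin{thm}\label{T.leb}
Every locally Lebesgue integrable function is its own indefinite \RC{} integral.
Conversely, if $f$ is \RC{} integrable and $f\ge u$ almost everywhere for some locally
Lebesgue integrable $u$, then $f$ is locally Lebesgue integrable.
\end{thm}

\begin{proof}
The first statement is Proposition~\ref{P.null}\ref{P.null.1}. For the second, change $u$ on
a null set so that $f\ge u$ everywhere, and let $T$ be the indefinite integral of $f$. By
Theorem~\ref{T.mon}, $T-u\ge0$, and so $T$ is a signed Radon measure. Hence $T*k_r$ converges
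almost everywhere to the density of the absolutely continuous part of $T$. By
Proposition~\ref{P.bas}\ref{P.bas.2}, this density is $f$.
\end{proof}

\begin{thm}\label{T.mc}
\leavevmode
\begin{enumerate}
\item\label{T.mc.1}
If $F:\Omega\to\R^d$ is differentiable everywhere, then its distributional divergence is
locally tame and has radial derivative $\dv F(x)$ at every $x$. In particular, it is the
indefinite \RC{} integral of $\dv F$.
\item\label{T.mc.2}
If $d=1$ and $F$ is an indefinite \MC{} integral of $f$ for some $\alpha>0$, then the
distributional derivative of $F$ is the indefinite \RC{} integral of $f$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases $F$ is continuous. In \ref{T.mc.2} this follows from \eqref{E.mc}, because
$\varphi$ is locally bounded. Let $T$ be the distributional divergence of $F$. Since
$T(\psi_{x,r})=-\int(F-F(x))\cdot\nabla\psi_{x,r}$, we have $[T](x,r)=o(r^{d-1})$ uniformly
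on compact sets. For $\eta\in C_c^\infty(\Omega)$ and small $r$, the function
$[\eta T](\cdot,r)$ is at most $C[T](\cdot,r)$ near the support of $\eta$ and vanishes
elsewhere. So $T$ is locally tame.

Let $A:=DF(x)$ in the first case and $A:=f(x)$ in the second. Integration by parts gives
\[
[T-\operatorname{tr}A](x,r)\le Cr^{d-1}\sup_{|y-x|<r}|F(y)-F(x)-A(y-x)|.
\]
In the first case the right side is $o(r^d)$, and Proposition~\ref{P.null}\ref{P.null.2}
applies. In the second it is $o(\mu(B(x,(\alpha+1)r)))$, where $\mu$ is the
Lebesgue-Stieltjes measure of $\varphi$ restricted to any compact subinterval that has $x$ in
its interior.
\end{proof}

\subsection{Solution of the coefficient problem}

We use the following theorem of Connes \cite{C}, see also \cite{AW}. For $d=1$ it is
Cantor's lemma, and for $d=2$ it is due to Cooke \cite{Ck}.

\begin{fct}\label{F}
If \eqref{E.ser} holds with finite $f(x)$ for every $x$, then
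$\sum_{|n|^2=j}|c_n|^2\to0$ as $j\to\infty$.
\end{fct}

Since $|n|^2$ is an integer, everywhere convergent series therefore satisfy
\begin{equation}\label{E.gr}
\sum_{|n|\le R}|c_n|^2=o(R^2).
\end{equation}
So the next theorem contains Theorem~\ref{Main}\ref{Main.3}.

\begin{thm}\label{T.ser}
Suppose that \eqref{E.gr} holds, $\sup_R|P_R(x)|<\infty$ for every $x$, and $P_R$ converges
almost everywhere to a periodic function $f$. Then the distribution
$T:=\sum_nc_ne^{in\cdot x}$ is locally tame, has radial derivative $\lim_RP_R(x)$ wherever
this limit exists, and is the indefinite \RC{} integral of $f$. Moreover, for every
$n\in\Z^d$,
\[
c_n=\frac1{(2\pi)^d}\,\RC\!\int_{\TT^d}f(x)e^{-in\cdot x}\,dx.
\]
\end{thm}

\begin{proof}
Fix $\xi\in C_c^\infty((-2,2)^d)$ that equals one on $B(0,1)$, and put
$\Xi(z):=\int\xi(y)e^{iz\cdot y}\,dy$. Expanding $\psi\in\Test$ in a Fourier series on
$(-\pi,\pi)^d$, we write
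\[
\psi(y)=\sum_{l\in\Z^d}b_l\,\xi(y)e^{il\cdot y},\qquad
\sum_l(1+|l|)^4|b_l|^2\le C.
\]
By the Cauchy-Schwarz inequality,
\[
r^{-2d}[T](x,r)^2\le C\sum_l(1+|l|)^{-4}
\Bigl|\sum_nc_n\Xi(l+rn)e^{in\cdot x}\Bigr|^2.
\]
Parseval's identity, the rapid decay of $\Xi$ and \eqref{E.gr} now give
\[
r^{-2d}\int_{\TT^d}[T](x,r)^2\,dx\le C\sum_n\frac{|c_n|^2}{(1+r|n|)^4}
\le C\sum_{j\ge0}2^{-4j}\sum_{|n|\le2^j/r}|c_n|^2=o(r^{-2}).
\]
Since $[\eta T]\le C[T]$ for $\eta\in C_c^\infty(\R^d)$ and $r\le1$, the distribution $T$ is
locally tame.

Next let $\psi\in\Rad$ and $\Psi(t):=\int\psi(y)e^{ity_1}\,dy$. Two integrations by parts give
$|\Psi'(t)|\le C(1+t)^{-2}$ for $t\ge0$, with $C$ independent of $\psi$. As $\psi$ is radial,
\[
r^{-d}T(\psi_{x,r})=\sum_nc_ne^{in\cdot x}\Psi(r|n|)
=-\int_0^\infty P_{t/r}(x)\Psi'(t)\,dt.
\]
The interchange of sum and integral is justified by the rapid decay of $\Psi'$. Also
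$\int\psi=-\int_0^\infty\Psi'$. Hence for every number $a$,
\[
r^{-d}[T-a]_\circ(x,r)\le C\int_0^\infty\frac{|P_{t/r}(x)-a|}{(1+t)^2}\,dt.
\]
For each $x$ the right side is bounded in $r$, and it tends to zero with $r$ if
$P_R(x)\to a$. By Proposition~\ref{P.null}\ref{P.null.2}, $T$ is the indefinite \RC{}
integral of $f$.

Finally, by Proposition~\ref{P.bas}\ref{P.bas.1} the indefinite integral of
$f(x)e^{-in\cdot x}$ is $e^{-in\cdot x}T$. Its value on the function $1$ on $\TT^d$ is
$(2\pi)^dc_n$.
\end{proof}

By uniqueness, any integral contained in the \RC{} integral gives the right coefficients
whenever it applies. The first statement below is the theorem of Ash and Wang, and for $f=0$
that of Bourgain.

\begin{cor}
Suppose that \eqref{E.ser} holds with finite $f(x)$ for every $x$.
\begin{enumerate}
\item
If $f$ is Lebesgue integrable, the $c_n$ are its Fourier-Lebesgue coefficients.
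\item
If $d=1$ and $f$ has an indefinite \MC{} integral $F$ on $\R$ for some $\alpha>0$, then
$2\pi c_n=\int_0^{2\pi}e^{-inx}\,dF(x)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorems~\ref{T.leb}, \ref{T.mc} and \ref{T.ser} and Corollary~\ref{C.uni}, the
distribution $\sum_nc_ne^{in\cdot x}$ equals $f$ in the first case and the distributional
derivative of $F$ in the second.
\end{proof}

A classical example shows that these special cases do not suffice. Read as a series in $x_1$,
it also gives a sum that is not Lebesgue integrable in every dimension.

\begin{obs}\label{O}
The sum of the everywhere convergent series $\sum_{n\ge2}\sin nx/\log n$ is not \MC{}
integrable near the origin for any $\alpha>0$.
\end{obs}

\begin{proof}
By Theorems~\ref{T.mc} and~\ref{T.ser}, an indefinite \MC{} integral would be a continuous
function equal almost everywhere near the origin to a constant minus
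$\sum_{n\ge2}\cos nx/(n\log n)$. The last function is not essentially bounded near the origin,
since its Fej\'er means at $0$ tend to infinity.
\end{proof}

\subsection{Calculation of the coefficients by totalization}

Suppose that a real locally tame distribution $T$ on $\Omega$ has radial derivative $f(x)$ at
every $x\in\Omega$. By Fact~\ref{F} and Theorem~\ref{T.ser}, this covers the real and imaginary
parts of everywhere convergent series. By Theorem~\ref{T.mc}\ref{T.mc.1}, it also covers
derivatives and divergences. Notice that $f=\lim_{r\to0}T*k_r$ is a Borel function.

Assume that $T$ has already been found on an open set $U\subset\Omega$, and put
$Z:=\Omega\setminus U$. Consider the open balls $B$ with rational centre and radius that meet
$Z$ and satisfy $\overline B\subset\Omega$. For each of them put $K:=Z\cap\overline B$ and
\[
T_B(\eta):=\int_Kf\eta\,dx+\lim_{\rho\to0}\limsup_{r\to0}T(\eta\,\zeta^K_{\rho,r})
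\qquad(\eta\in C_c^\infty(B)).
\]
The functions $\eta\zeta^K_{\rho,r}$ are supported in $U$, so the right side involves only $f$
and the known part of $T$. We \emph{accept} $B$ if this formula defines a locally tame
distribution on $B$ that agrees with $T$ on $B\cap U$ and has radial derivative $f(x)$ at each
$x\in B\cap Z$. This test also involves only known data.

\begin{thm}\label{T.tot}
On every accepted ball $T_B=T$, and if $Z\ne\emptyset$, then some ball is accepted.
Consequently, if we start from $U=\emptyset$, add the accepted balls to $U$ at each step, and
take unions at limit ordinals, then $T$ is found on the whole of $\Omega$ after countably many
steps.
\end{thm}

\begin{proof}
If $B$ is accepted, both $T_B$ and $T$ are indefinite \RC{} integrals of $f$ on $B$ by
Proposition~\ref{P.null}\ref{P.null.2}. So they coincide by Corollary~\ref{C.uni}.

Let $Z\ne\emptyset$, and let $S$ be a tame distribution that equals $T$ on an open set
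$V\subset\Omega$ meeting $Z$. The closed sets
\[
\{z\in\R^d:[S]_\circ(z,r)\le nr^d\text{ for all dyadic }r\},\qquad n=1,2,\dots,
\]
cover $V$. By the Baire Category Theorem, one of them contains $K=Z\cap\overline B$ for some
rational ball $B$ that meets $Z$ and satisfies $\overline B\subset V$. In particular, $f$ is
bounded on $K$.

Let $\eta\in C_c^\infty(B)$. By Lemma~\ref{L.prod}, $\eta S$ is tame, and for $z\in K$ and
dyadic $r$,
\begin{align*}
[\eta S]_\circ(z,r)&\le n\|\eta\|_\infty r^d+\int_{B(z,r)}h_r,\\
[\eta S-\eta(z)f(z)]_\circ(z,r)&\le\|\eta\|_\infty[S-f(z)]_\circ(z,r)+\int_{B(z,r)}h_r.
\end{align*}
On $K$, the right side of the first inequality is a control whose measure is a multiple of the
Lebesgue measure on $K_1$. The integral over $K$ of the right side of the second is $o(r^d)$,
by the Bounded Convergence Theorem and $\|h_r\|_2\to0$. So
Proposition~\ref{P.key}\ref{P.key.2} applies to $\eta S$ and $\eta f$, and shows that
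\[
T(\eta)-T(\eta\zeta^K_{\rho,r})-\int_Kf\eta\,dx
\]
is negligible. Hence $T_B=T$ on $B$, and $B$ is accepted.

A distribution known on each of a family of open sets is known on their union, by a partition
of unity. So the process continues through all ordinals until $U=\Omega$. Each step adds to $U$
a rational ball that it did not contain before, and so the number of steps is countable.
\end{proof}

For an everywhere convergent series, the distribution so obtained is $\sum_nc_ne^{in\cdot x}$.
Its value on the function $e^{-in\cdot x}$ on $\TT^d$ is $(2\pi)^dc_n$. This proves
Theorem~\ref{Main}\ref{Main.4}.

\end{document}
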